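\documentclass[11pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\ab}{\mathrm{ab}}
\newcommand{\bh}{\mathbb{H}}
\newcommand{\Gtil}{\widetilde{G}}
\newcommand{\Gs}{G^{\sharp}}
\newcommand{\Bs}{B^{\sharp}}
\newcommand{\TORS}{\mathrm{TORS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\krn}{\operatorname{Ker}}
\newcommand{\img}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Injective $z$-extensions and nonabelian cohomology]{Injective
$z$-extensions and the cohomology of quasi-abelian crossed modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


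\maketitle

\begin{abstract}
We give a short proof of the exact sequence of C.D.Gonz\'alez-Avil\'es
for the cohomology of a quasi-abelian crossed module on an arbitrary
site. A single central extension, whose kernel is an injective abelian
sheaf, turns the crossed module into the inclusion of a normal subgroup.
\end{abstract}

\section{Introduction}

Let $G$ be a reductive group scheme over a scheme $S$, let $\Gtil$ be the
simply-connected central cover of its derived group and let $\mu$ be the
kernel of $\Gtil\to G$. Over a field of characteristic zero, M.Borovoi
\cite{Bor,Bor2} compared the cohomology of $G$ with the hypercohomology of
the complex of centers $Z(\Gtil)\to Z(G)$. In \cite{GA},
C.D.Gonz\'alez-Avil\'es carried out this comparison over every $S$, by
means of an exact sequence which continues that of L.Breen \cite{Br},
(4.2.2). Our aim is to give a simpler proof of his result. In the following
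statement, cohomology is taken on the small fppf site of $S$,
$H^{i}_{\ab}(G)$ stands for $\bh^{i}(Z(\Gtil)\to Z(G))$ and $H^{2}$ is the
pointed set of J.Giraud \cite{Gi}.

\begin{theorem}[\cite{GA}, Theorem 1.1]\label{red}
For every $S$ and $G$ as above, the sequence of pointed sets
\[
\begin{aligned}
1&\to\mu(S)\to\Gtil(S)\to G(S)\xrightarrow{\ab^{0}}H^{0}_{\ab}(G)
\to H^{1}(\Gtil)\to H^{1}(G)\xrightarrow{\ab^{1}}H^{1}_{\ab}(G)\\
&\xrightarrow{\delta_{1}}H^{2}(\Gtil)\to H^{2}(G)
\xrightarrow{\ab^{2}}H^{2}_{\ab}(G)\to H^{3}(Z(\Gtil))\to H^{3}(Z(G))
\to\cdots
\end{aligned}
\]
is exact away from $H^{1}_{\ab}(G)$, and the image of $\ab^{1}$ consists
of the classes $y$ for which $\delta_{1}(y)$ is neutral.
\end{theorem}

This is a special case of the main theorem of \cite{GA}, which concerns an
arbitrary quasi-abelian crossed module $(F\to G)$ on an arbitrary site. We
prove the latter, with the same maps, as Theorem \ref{main}. Its difficult
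part is the description of the image of $\ab^{1}$. In \cite{GA} this is
obtained by passing through torsors under $F/Z(F)$. That route requires a
description of the neutral classes by bitorsors (Proposition 3.7 there)
and three results whose proofs are due to C.Demarche: a twisting formula
for torsors under gr-stacks, the $H^{1}(Z(G))$-equivariance of $\ab^{1}$
and a comparison of two gerbes (Proposition 3.11, Corollary 3.12 and Lemma
3.16 there).

We use none of these, nor Breen's sequence. Instead, we embed $Z(F)$ in an
injective abelian sheaf $I$ and write down a group $\Gs$ with two exact
sequences
\[
1\to I\to\Gs\to G\to 1,\qquad 1\to F\to\Gs\to C\to 1,
\]
where $I$ is central and $C$ is abelian. Since $I$ is acyclic, every
$G$-torsor lifts to $\Gs$ and the first abelian cohomology group is
$H^{1}(C)$. Then $\delta_{1}$ sends a $C$-torsor to the gerbe of its
liftings to $\Gs$, and this gerbe is neutral exactly when a lifting exists.

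The group $\Gs$ is modeled on the $z$-extensions of R.Langlands, which
R.Kottwitz used to construct an abelianization map over local fields
\cite{Ko}, Theorem 1.2 (see \cite{BGA} for a version over a base scheme).
The kernel of a $z$-extension is a torus, whose $H^{2}$ need not vanish.
Our point is that one may give up representability and take an injective
kernel, which serves all classes at once. The device of making the first
term of a two-term abelian complex injective goes back at least to
P.Deligne \cite{SGA4}, XVIII, 1.4. The gerbe of liftings is Giraud's. For
the corresponding neutrality criterion of P.Dedecker and R.Debremaeker,
with coefficients in a crossed module, see \cite{Deb}, Chapter IV, and
\cite{Bor3}, \S3. The two ends of the sequence are formal, and we claim no
novelty for our treatment of them.

Section 2 recalls the facts needed to define the maps in the sequence. In
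Section 3 we construct $\Gs$ and deal with degrees $0$ and $1$. Section 4
adds the terms of higher degree, and Section 5 returns to reductive group
schemes.

\section{Preliminaries}

Fix a site $E$, which we may replace by its topos. Groups are sheaves of
groups on $E$, elements are local sections and torsors are right torsors.
We omit $E$ from the notation. The map induced on $H^{i}$ by a homomorphism
$u$ is written $u^{(i)}$.

A \emph{crossed module} $(F\xrightarrow{\partial}G)$ is a homomorphism
with a left action of $G$ on $F$ such that
$\partial({}^{g}f)=g\,\partial(f)g^{-1}$ and
${}^{\partial(f)}f_{1}=ff_{1}f^{-1}$. We place $F$ in degree $-1$ and set
$H^{-1}(F\to G)=H^{0}(\krn\partial)$. Breen \cite{Br}, \S\S4 and 6,
defines pointed sets $H^{i}(F\to G)$ for $i=0,1$ which are functorial in
the crossed module and have the following properties.
\begin{enumerate}
\item[(B1)] They are naturally identified with $H^{i}(G)$ if $F=1$, and
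with $\bh^{i}(F\to G)$ if $F$ and $G$ are abelian and the action is
trivial. We write $\psi_{i}\colon H^{i}(G)\to H^{i}(F\to G)$ for the map
induced by $(1\to G)\to(F\to G)$.
\item[(B2)] A quasi-isomorphism, i.e., a morphism which induces
isomorphisms on the kernel and on the cokernel of $\partial$, induces
bijections on these sets.
\item[(B3)] $H^{0}(F\to G)$ classifies the pairs $(P,t)$, where $P$ is an
$F$-torsor and $t\colon P\to G$ satisfies $t(xf)=t(x)\partial(f)$. The
class $\psi_{0}(g)$ is that of $(F,\,f\mapsto g\,\partial(f))$.
\end{enumerate}

Let $N$ be a group. An \emph{$N$-gerbe} is a gerbe whose lien is
identified with that of $N$. In other words, the automorphism sheaf of each
object is identified with $N$, locally and up to inner automorphisms,
compatibly with restrictions and with isomorphisms of objects. A morphism
of gerbes is \emph{bound by} a homomorphism $u$ if it induces $u$ on
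automorphism sheaves, in the same sense. The set $H^{2}(N)$ of classes of
$N$-gerbes is pointed by the class $\varepsilon_{N}$ of the gerbe
$\TORS(N)$ of $N$-torsors. A class is \emph{neutral} if its gerbe has a
global object. We quote the following from \cite{Gi}, Chapter IV.
\begin{enumerate}
\item[(G1)] (Proposition 3.1.5.) Let $u\colon N\to N_{1}$ be a
homomorphism whose image has centralizer $Z(N_{1})$. There is a map
$u^{(2)}\colon H^{2}(N)\to H^{2}(N_{1})$ such that
$u^{(2)}[\mathcal X]=[\mathcal Y]$ if, and only if, there is a morphism
$\mathcal X\to\mathcal Y$ bound by $u$. In particular,
$u^{(2)}(\varepsilon_{N})=\varepsilon_{N_{1}}$.
\item[(G2)] (\S2.4, Theorem 3.3.3(i) and Corollary 3.3.4(ii).) The group
$H^{2}(Z(N))$ acts simply transitively on $H^{2}(N)$ by the contracted
product, that is, by
$[\mathcal X]\cdot[\mathcal Y]=m^{(2)}[\mathcal X\times\mathcal Y]$, where
$m\colon Z(N)\times N\to N$ is the multiplication. If $u$ is as in (G1)
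and $u_{Z}$ is its restriction to the centers, then
$u^{(2)}(x\cdot r)=u_{Z}^{(2)}(x)\cdot u^{(2)}(r)$.
\item[(G3)] (\S3.4.) For abelian $N$, the set $H^{2}(N)$ is naturally
identified with the derived functor cohomology group, with
$\varepsilon_{N}=0$.
\end{enumerate}

Now let $1\to N\to M\xrightarrow{q}Q\to 1$ be an exact sequence of groups.
A \emph{lifting} of a $Q$-torsor $Y$ is an $M$-torsor $R$ with a
$q$-equivariant map $r\colon R\to Y$. The local liftings of $Y$ form a
stack $K(Y,M)$. The next lemma is standard (cf.\ \cite{Gi}, III.3.3 and
IV.2.5).

\begin{lemma}\label{lift}
{\rm(i)} The sequence $H^{1}(N)\to H^{1}(M)\to H^{1}(Q)$ is exact.

{\rm(ii)} If $M$ acts on $N$ by locally inner automorphisms, then $K(Y,M)$
is an $N$-gerbe. Its class is neutral if, and only if,
$[Y]\in\img q^{(1)}$.
\end{lemma}

\begin{proof}
(i) The composite is trivial. If $R$ is an $M$-torsor and $R/N$ has a
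global section, then the inverse image of that section is an $N$-torsor
which induces $R$.

(ii) Locally $Y$ has a section, and any lifting has a section above it.
Hence liftings exist locally and are locally isomorphic. A section $s$ of
$R$ gives an isomorphism $\alpha_{s}\colon N\to\Aut(R,r)$, where
$\alpha_{s}(n)$ is the automorphism taking $s$ to $sn$. For $g\in M$ we
have $\alpha_{sg}(n)=\alpha_{s}(gng^{-1})$, so $\alpha_{s}$ is independent
of $s$ locally and up to inner automorphisms of $N$. These isomorphisms
are compatible with restrictions and with isomorphisms of liftings. Thus
$K(Y,M)$ is an $N$-gerbe, and its global objects are the liftings of $Y$.
\end{proof}

Finally, a homomorphism $N\to M$ of abelian groups gives an exact
sequence, functorial in the complex $(N\to M)$,
\begin{equation}\label{long}
\cdots\to H^{i}(N)\to H^{i}(M)\xrightarrow{j^{(i)}}\bh^{i}(N\to M)
\xrightarrow{\pi^{(i)}}H^{i+1}(N)\to\cdots.
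\end{equation}
Regarding $\pi^{(1)}(y)$ as a class of gerbes involves a choice of sign.
We make the choice of \cite{GA} (see the proof of Lemma 3.16 there), for
which $\pi^{(1)}(y)$ is the gerbe of liftings of $y$ to $M$. All we need
is what this means when $N\to M$ is injective, so that
$\bh^{1}(N\to M)=H^{1}(M/N)$ and $\pi^{(1)}$ is the coboundary map of
\cite{Gi}, IV.3.4:
\begin{equation}\label{cob}
\pi^{(1)}[Y]=[K(Y,M)]\qquad\text{for every $M/N$-torsor $Y$.}
\end{equation}
No other choice of sign is possible in the theorem; see Remark
\ref{sign}.

\section{Quasi-abelian crossed modules}

\begin{definition}[\cite{GA}, Definition 3.2]\label{qab}
A crossed module $(F\xrightarrow{\partial}G)$ is \emph{quasi-abelian} if
(i) $Z(G)$ acts trivially on $F$, (ii) $G=\partial(F)Z(G)$ and (iii)
$\partial$ maps $Z(F)$ onto $Z(\partial(F))$.
\end{definition}

In this Section and the next, $(F\to G)$ is quasi-abelian, $A=Z(F)$ and
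$B=Z(G)$.

\begin{lemma}\label{center}
The centralizer of $\partial(F)$ in $G$ is $B$, we have
$\partial^{-1}(B)=A$, and the inclusion $(A\to B)\to(F\to G)$ is a
quasi-isomorphism.
\end{lemma}

\begin{proof}
The first assertion follows from (ii), and it gives $\partial(A)\subset B$.
If $\partial(f)\in B$, then conjugation by $f$, which is the action of
$\partial(f)$, is trivial by (i). So $\partial^{-1}(B)=A$. It follows that
$\krn\partial\subset A$ and $B\cap\partial(F)=\partial(A)$, whence
$B/\partial(A)\simeq G/\partial(F)$ by (ii).
\end{proof}

The proof also shows that (iii) follows from (i) and (ii).

Put $H^{i}_{\ab}=\bh^{i}(A\to B)$. For $i=0,1$, the lemma and (B2) give a
bijection $\varphi_{i}\colon H^{i}_{\ab}\to H^{i}(F\to G)$. Following
\cite{GA}, we define
\[
\ab^{i}=\varphi_{i}^{-1}\circ\psi_{i}\colon H^{i}(G)\to H^{i}_{\ab}
\qquad(i=0,1)
\]
and maps $\delta_{i}\colon H^{i}_{\ab}\to H^{i+1}(F)$ by
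\[
\delta_{0}(c)=[P]\ \text{ if }\ \varphi_{0}(c)=[P,t],\qquad
\delta_{1}(y)=\pi^{(1)}(y)\cdot\varepsilon_{F}.
\]
The first part of the sequence is due to Deligne \cite{De}, (2.4.3.1).

\begin{proposition}\label{low}
The following sequence is exact:
\[
1\to H^{-1}(F\to G)\to H^{0}(F)\to H^{0}(G)\xrightarrow{\ab^{0}}
H^{0}_{\ab}\xrightarrow{\delta_{0}}H^{1}(F)
\xrightarrow{\partial^{(1)}}H^{1}(G).
\]
\end{proposition}

\begin{proof}
Exactness up to $H^{0}(F)$ is clear. By (B3), $[P,t]=\psi_{0}(g)$ if, and
only if, $P$ has a global section $x$ with $t(x)=g$. Hence the kernel of
$\psi_{0}$ is $\partial(H^{0}(F))$ and its image consists of the classes
$[P,t]$ with $P$ trivial. Lastly, an $F$-torsor $P$ admits a map $t$ as in
(B3) exactly when $P\wedge^{F}G$ is trivial.
\end{proof}

We come to the construction on which the proof rests. Choose an embedding
$\iota\colon A\to I$ into an injective abelian sheaf. Put
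$\Bs=B\times I$, embed $A$ in $\Bs$ by $e=(\partial,\iota)$ and form the
central product
\[
\Gs=(F\times\Bs)\big/\{(a^{-1},e(a)) : a\in A\}.
\]
Thus $F$ and $\Bs$ are subgroups of $\Gs$, the subgroup $\Bs$ is central,
$\Gs=F\Bs$ and $F\cap\Bs=A$. In particular, $F$ is normal and $\Gs$ acts
on it by locally inner automorphisms. Let
\[
C=\Gs/F=\Bs/A
\]
and let $q\colon\Gs\to C$ be the projection. The homomorphism
$\partial\colon F\to G$ and the projection $\Bs\to B\subset G$ agree on
$A$, and $B$ is central, so they define a homomorphism $p\colon\Gs\to G$.

\begin{lemma}\label{zext}
The sequence $1\to I\to\Gs\xrightarrow{p}G\to 1$ is a central extension,
and $(\mathrm{id},p)\colon(F\to\Gs)\to(F\to G)$ is a morphism of crossed
modules.
\end{lemma}

\begin{proof}
By condition (ii), $p$ is an epimorphism. Write an element of $\Gs$
locally as $g=fb$, with $f\in F$ and $b\in\Bs$. If $p(g)=1$, then
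$f\in\partial^{-1}(B)=A$, so $g\in\Bs$. On $\Bs$ the kernel of $p$ is $I$.
Next, $g$ acts on $F$ as conjugation by $f$, and by condition (i) so does
$p(g)=\partial(f)p(b)$.
\end{proof}

The morphism of complexes $(A\to\Bs)\to(A\to B)$ is surjective, with
kernel $(0\to I)$. Since $H^{1}(I)=H^{2}(I)=0$, it induces an isomorphism
\[
\rho\colon H^{1}(C)=\bh^{1}(A\to\Bs)\xrightarrow{\ \sim\ }H^{1}_{\ab}.
\]

\begin{proposition}\label{key}
\leavevmode
\begin{enumerate}
\item[(a)] The map $p^{(1)}\colon H^{1}(\Gs)\to H^{1}(G)$ is surjective.
\item[(b)] $\ab^{1}\circ p^{(1)}=\rho\circ q^{(1)}$.
\item[(c)] $\delta_{1}(\rho[Y])=[K(Y,\Gs)]$ for every $C$-torsor $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma \ref{lift}(ii), the liftings of a $G$-torsor to $\Gs$ form an
$I$-gerbe. It is neutral because $H^{2}(I)=0$.

(b) By Lemma \ref{zext} and functoriality, the diagram
\[
\xymatrix{
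H^{1}(\Gs)\ar[r]\ar[d]_{p^{(1)}}&H^{1}(F\to\Gs)\ar[d]&
\bh^{1}(A\to\Bs)\ar[l]\ar[d]^{\rho}\\
H^{1}(G)\ar[r]^(.42){\psi_{1}}&H^{1}(F\to G)&
H^{1}_{\ab}\ar[l]_(.4){\varphi_{1}}}
\]
commutes. The three crossed modules of the top row map compatibly to
$(1\to C)$ via $q$, the last two by quasi-isomorphisms. This identifies
the top row with $H^{1}(\Gs)\xrightarrow{q^{(1)}}H^{1}(C)=H^{1}(C)$. Hence
$\psi_{1}\circ p^{(1)}=\varphi_{1}\circ\rho\circ q^{(1)}$.

(c) The morphism $(A\to\Bs)\to(A\to B)$ is the identity on $A$. So
$\pi^{(1)}(\rho[Y])=[K(Y,\Bs)]$ by \eqref{cob} and the functoriality of
\eqref{long}. By (G1) and (G2), it remains to exhibit a morphism
\[
K(Y,\Bs)\times\TORS(F)\to K(Y,\Gs)
\]
bound by the multiplication $A\times F\to F$. Given a local lifting $T$ of
$Y$ to $\Bs$ and a local $F$-torsor $P$, let $R$ be the $\Gs$-torsor
induced from $T\times P$ along the multiplication $\Bs\times F\to\Gs$.
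Since $q(F)=1$, the map $T\times P\to T\to Y$ extends uniquely to a
$q$-equivariant map $R\to Y$. This defines the morphism. Let $s\in R$ be
the image of a section $(\tau,x)$ of $T\times P$. The automorphism of
$(T,P)$ which takes $(\tau,x)$ to $(\tau a,xf)$, where $a\in A$ and
$f\in F$, takes $s$ to $s\,af$. So it induces $\alpha_{s}(af)$, as
required.
\end{proof}

\begin{corollary}\label{mid}
The kernel of $\ab^{1}$ is the image of $\partial^{(1)}$, and
\[
\img\ab^{1}=\{y\in H^{1}_{\ab} : \delta_{1}(y)\text{ is neutral}\}.
\]
\end{corollary}

\begin{proof}
Since $\rho$ is an isomorphism, (a) and (b) give
\[
\krn\ab^{1}=p^{(1)}\big(\krn q^{(1)}\big),\qquad
\img\ab^{1}=\rho\big(\img q^{(1)}\big).
\]
Now apply Lemma \ref{lift} to $1\to F\to\Gs\to C\to 1$. By part (i),
$\krn q^{(1)}$ is the image of $H^{1}(F)$, and $p$ restricts to $\partial$
on $F$. By part (ii) and (c), a class $[Y]$ lies in $\img q^{(1)}$ if, and
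only if, $\delta_{1}(\rho[Y])$ is neutral.
\end{proof}

\section{The main theorem}

By Lemma \ref{center} and (G1), $\partial$ induces a map
$\partial^{(2)}\colon H^{2}(F)\to H^{2}(G)$. As in \cite{Bor2} and
\cite{GA}, define $\ab^{2}\colon H^{2}(G)\to H^{2}_{\ab}$ by
\[
\ab^{2}(x\cdot\varepsilon_{G})=j^{(2)}(x)\qquad(x\in H^{2}(B)),
\]
which makes sense by (G2). Write $\partial_{Z}\colon A\to B$ for the
restriction of $\partial$.

\begin{theorem}[\cite{GA}, Theorem 4.2]\label{main}
For every quasi-abelian crossed module $(F\xrightarrow{\partial}G)$ on a
site, the sequence of pointed sets
\[
\begin{aligned}
1&\to H^{-1}(F\to G)\to H^{0}(F)\to H^{0}(G)\xrightarrow{\ab^{0}}
H^{0}_{\ab}\xrightarrow{\delta_{0}}H^{1}(F)\\
&\xrightarrow{\partial^{(1)}}H^{1}(G)\xrightarrow{\ab^{1}}H^{1}_{\ab}
\xrightarrow{\delta_{1}}H^{2}(F)\xrightarrow{\partial^{(2)}}H^{2}(G)
\xrightarrow{\ab^{2}}H^{2}_{\ab}\\
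&\xrightarrow{\pi^{(2)}}H^{3}(Z(F))\xrightarrow{\partial_{Z}^{(3)}}
H^{3}(Z(G))\to\cdots
\end{aligned}
\]
is exact away from $H^{1}_{\ab}$, and the image of $\ab^{1}$ consists of
the classes $y$ for which $\delta_{1}(y)$ is neutral.
\end{theorem}

\begin{proof}
Proposition \ref{low} and Corollary \ref{mid} cover the terms up to and
including $H^{1}_{\ab}$. By (G2), the maps $x\mapsto x\cdot\varepsilon_{F}$
and $x\mapsto x\cdot\varepsilon_{G}$ are pointed bijections
$H^{2}(A)\to H^{2}(F)$ and $H^{2}(B)\to H^{2}(G)$. They carry $\pi^{(1)}$
to $\delta_{1}$ and $j^{(2)}$ to $\ab^{2}$ by definition, and
$\partial_{Z}^{(2)}$ to $\partial^{(2)}$ by (G1) and (G2). So from
$H^{1}_{\ab}$ onward the sequence is isomorphic to the exact sequence
\eqref{long} of the complex $(A\to B)$.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Theorem \ref{red}]
The conjugation action of the adjoint group $G/Z(G)=\Gtil/Z(\Gtil)$ on
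$\Gtil$ makes $(\Gtil\to G)$ a crossed module of fppf sheaves in which
$Z(G)$ acts trivially. The image of $\Gtil$ is the derived group
$G^{\mathrm{der}}$, and $G=G^{\mathrm{der}}Z(G)$ by \cite{SGA3}, XXII,
6.2.3. Thus conditions (i) and (ii) of Definition \ref{qab} hold, hence
also (iii). Since $H^{-1}(\Gtil\to G)=\mu(S)$, Theorem \ref{main} gives
the result.
\end{proof}

In particular, $\ab^{1}$ is surjective whenever all classes in
$H^{2}(\Gtil)$ are neutral. For schemes over which this holds, and for the
arithmetic consequences, see \cite{GA}, \S5.

\begin{remark}\label{sign}
The sign in \eqref{cob} is forced. Reversing it replaces the set of $y$
with $\delta_{1}(y)$ neutral by its negative, whereas the image of
$\ab^{1}$ need not be stable under $y\mapsto-y$. For example, let
$k=\mathbb{C}(a,b,c,d)$ be a rational function field in four variables,
let $D=(a,b)_{3}$ and $D_{1}=(c,d)_{3}$ be symbol algebras and let
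$G=\mathrm{PGL}_{1}(D)$. Then $H^{1}_{\ab}(G)=\mathrm{Br}(k)[3]$ and, up
to an overall sign, the image of $\ab^{1}$ is the set of classes
$[D_{2}]-[D]$ with $D_{2}$ central simple of degree $3$. This set contains
$[D_{1}]-[D]$. It does not contain $[D]-[D_{1}]$, because
$2[D]-[D_{1}]=-[D\otimes_{k}D_{1}]$ has index $9$.
\end{remark}

\end{document}
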